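\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\dimp}{\Leftarrow}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathsf F}
\newcommand{\N}{\mathsf N}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}

\begin{document}

\title{Fixed points and G\"odel:\\ The reach and the limits of fuzzy temporal reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear temporal logic over G\"odel--Dummett logic is known to be \textsc{pspace}-complete. We study its extension by least and greatest fixed points. Call a formula \emph{tame} if implication and coimplication are applied only to closed formulas and no recursion mixes future with past modalities. Fixed points may alternate freely. We show that the real-valued and bi-relational semantics validate the same tame formulas, and that their validity problem is \textsc{pspace}-complete over linear time and \textsc{exptime}-complete over arbitrary frames. We then show that the unrestricted G\"odel $\mu$-calculus is undecidable and has no recursive axiomatisation. This holds without coimplication or past modalities, as soon as recursion may pass through the consequent of an implication.
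\end{abstract}

\section{Introduction}

A specification language for systems with vague data needs both degrees of truth and a way to speak about unbounded time. G\"odel temporal logic ($\mathsf{GTL}$) provides both at no cost in complexity. Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM22} proved that its real-valued and bi-relational semantics have the same validities, and that the resulting logic is \textsc{pspace}-complete. They later added `until' and the past tenses with the same bound \cite{ADFM25}. For branching time, Chopra and McLean have announced the decidability of a G\"odel--Dummett $\mathsf{CTL}$ \cite{CM24}.

Classically, all these tenses are instances of the fixed-point operators of the $\mu$-calculus \cite{Kozen83}, and \cite{ADFM22} closes by suggesting that its methods should extend to a G\"odel $\mu$-calculus. Pacheco \cite{Pacheco26} has since given games and non-wellfounded proofs for constructive $\mu$-calculi, including a G\"odel--Dummett variant, leaving decidability for future work. We know of no earlier decidability or undecidability result for G\"odel logic with alternating fixed points over infinitely many truth values.

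As it turns out, the answer depends on whether recursion may pass through an implication. If it may not, and if each recursion looks only forwards or only backwards, we call the formula \emph{tame}. For tame formulas the two semantics agree, and validity is \textsc{pspace}-complete over linear time and \textsc{exptime}-complete over arbitrary frames (Theorem~\ref{thm:main}). The linear-time statement contains the complexity theorems of \cite{ADFM22,ADFM25}, and it covers a strictly more expressive logic. On the other hand, allowing recursion through formulas $b\imp\psi$, for a single propositional variable $b$, makes validity undecidable and not even recursively enumerable (Theorem~\ref{thm:undec}). So the suggestion of \cite{ADFM22} is right for tame formulas and fails for the calculus as a whole.

Our upper bounds use quasimodels, which go back to \cite{Fernandez09}. The moments, sensible relations and generic thresholds below are adapted from \cite{ADFM22}. That paper unwinds a quasimodel by repairing one eventuality at a time, each by a finite path. A parity condition cannot be met in this way. Instead we equip the quasimodel with a preferred successor for every type, and we distribute the interval $[0,1]$ over the types so that almost every threshold takes the preferred successor with finitely many exceptions. Conversely, preferred successors are extracted from a model by a seniority rule like those used to determinise automata \cite{Safra88,Piterman07}. Cutting a lattice-valued fixed point at a threshold is a familiar device in multi-valued model checking \cite{BG04}.

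For undecidability we repeat the run of a counter machine forever and force all errors to stop eventually. This plan comes from the theory of lossy machines \cite{Mayr03} and also appears in the undecidability proof for $\mathsf{MSO{+}U}$ \cite{BPT16}. What is new is a pair of fixed-point formulas that makes the errors stop.

\subsubsection*{Structure of paper}
Section~\ref{sec:syntax} defines the language, its two semantics and tameness. Section~\ref{sec:real} describes valuations by games and turns real countermodels into bi-relational ones. Section~\ref{sec:quasi} defines quasimodels. Section~\ref{sec:toreal} builds a real model from a quasimodel, and Section~\ref{sec:toquasi} builds a quasimodel from a bi-relational model. The complexity bounds follow in Section~\ref{sec:complexity}. Section~\ref{sec:undec}, which relies only on Section~\ref{sec:syntax}, proves undecidability.

\section{Syntax and Semantics}\label{sec:syntax}

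We use propositional variables $p$, fixed-point variables $X$, and two \define{directions} $d\in\{+,-\}$, for future and past. The formulas of the \define{G\"odel $\mu$-calculus} are given by
\[
\varphi ::= \bot\mid p\mid X\mid \varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\imp\varphi\mid\varphi\dimp\varphi\mid\dia d\varphi\mid[d]\varphi\mid\mu X.\varphi\mid\nu X.\varphi .
\]
In $\mu X.\varphi$ and $\nu X.\varphi$, every free occurrence of $X$ in $\varphi$ must be positive: the number of left arguments of $\imp$ and right arguments of $\dimp$ that contain it is even. A \define{sentence} is a formula without free fixed-point variables. By renaming, we assume that no variable is bound twice. We write $\neg\varphi$ for $\varphi\imp\bot$ and $\top$ for $\neg\bot$.

Let $L$ be a complete linear order with least element $0$ and greatest element $1\neq0$. For $x,y\in L$ put
\[
x\imp y=\begin{cases}1&\text{if }x\le y\\ y&\text{otherwise,}\end{cases}
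\qquad
x\dimp y=\begin{cases}0&\text{if }x\le y\\ x&\text{otherwise.}\end{cases}
\]
Both operations are preserved by any order embedding that preserves $0$ and $1$.

\begin{definition}[models]
A \define{frame} is a pair $(T,S)$ with $S\subseteq T\times T$. Put $S_+=S$ and $S_-=S^{-1}$. An \define{$L$-model} on the frame gives a value $V(p,t)\in L$ for each $p$ and each $t\in T$. Given values for the free variables, $V$ extends to all formulas as follows. The connectives $\bot,\wedge,\vee,\imp,\dimp$ are interpreted pointwise by $0,\min,\max,\imp,\dimp$. Further,
\[
V(\dia d\varphi,t)=\sup_{t\,S_d\,u}V(\varphi,u),\qquad V([d]\varphi,t)=\inf_{t\,S_d\,u}V(\varphi,u).
\]
Finally, $\mu X.\varphi$ and $\nu X.\varphi$ denote the least and greatest fixed points of the monotone map on $L^T$ that sends the value of $X$ to the value of $\varphi$. A model \define{falsifies} a sentence $\varphi$ if $V(\varphi,t)<1$ for some $t$.
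\end{definition}

\begin{definition}[real and bi-relational semantics]
A model is \define{real} if $L=[0,1]$. It is \define{bi-relational} if $L=D(W)$, the set of downward closed subsets of a nonempty linear order $W$, ordered by inclusion. The elements of $W$ are called \define{worlds}. In either semantics, a sentence is \define{valid over all frames} if no model falsifies it. It is \define{valid over linear time} if no model on $\Z$, with $S$ the successor relation, falsifies it.
\end{definition}

In $D(W)$, we have $w\in A\imp B$ if and only if every $v\le w$ in $A$ is in $B$, and $w\in A\dimp B$ if and only if some $v\ge w$ is in $A\setminus B$. Thus both semantics extend those of \cite{ADFM22,ADFM25}.

Those papers work over flows, that is, frames where $S$ is a function (a bijection, when past tenses are present). This gives the same validities as $\Z$. Indeed, by induction on formulas and on fixed-point approximants, the value of a sentence at $t$ depends only on the sequence of valuations along the orbit of $t$. For a sentence without past modalities it depends only on the forward orbit. On $\Z$ the modalities $\dia+$ and $[+]$ coincide, and we write $\nx$ for $\dia+$.

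\begin{definition}[tameness]\label{def:tame}
A sentence $\varphi$ is \define{tame} if
\begin{enumerate}
\item both arguments of every $\imp$ and $\dimp$ in $\varphi$ are sentences, and
\item each fixed-point variable can be given a direction so that, in every subformula, all free variables have the same direction, and this direction is $d$ if the subformula has the form $\dia d\psi$ or $[d]\psi$.
\end{enumerate}
\end{definition}

The second condition is automatic when there are no past modalities. Tame sentences are closed under all connectives and modalities. They are also closed under `until', $\mu X.(\psi\vee(\varphi\wedge\nx X))$, under
\[
\F\varphi=\mu X.(\varphi\vee\nx X),\qquad \G\varphi=\nu X.(\varphi\wedge\nx X),
\]
and under the past versions of these operators. So the languages of \cite{ADFM22,ADFM25} translate into tame sentences with linear overhead. The fixed-point definitions of the $\mathsf{CTL}$ operators are tame too. So is the result of substituting tame sentences for the propositional variables of any negation-free, future-only formula of the classical $\mu$-calculus.

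The gain in expressive power is strict. On $\{0,1\}$-valued models $\mathsf{GTL}$ behaves like classical $\mathsf{LTL}$, which cannot define $\nu X.(p\wedge\nx\nx X)$; see \cite{Wolper83}.

\section{Real versus bi-relational validity}\label{sec:real}

From here until the end of Section~\ref{sec:complexity}, $\varphi$ is a tame sentence and $\Sigma$ is its set of subformulas. If $X$ is bound in $\varphi$, then $\theta_X$ denotes the body of the formula binding it. In a model we give each variable the value of the formula binding it, working from the outside in. Thus $V(\psi,t)$ is defined for all $\psi\in\Sigma$. The \define{atoms} of $\Sigma$ are its members of the forms $\bot$, $p$, $\psi\imp\chi$ and $\psi\dimp\chi$. All atoms are sentences.

A \define{labelling} of a frame is a map $\tau\colon T\to2^\Sigma$. It determines a game $\mathcal G(\tau)$ between Eloise and Abelard, with positions $(t,\psi)\in T\times\Sigma$.
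\begin{itemize}
\item At an atom $\psi$ the play ends, and Eloise wins if and only if $\psi\in\tau(t)$.
\item At a disjunction Eloise chooses a disjunct. At a conjunction Abelard chooses a conjunct.
\item From $X$, or from the formula binding $X$, the play moves to $(t,\theta_X)$.
\item At $\dia d\psi$ Eloise, and at $[d]\psi$ Abelard, chooses $u$ with $t\,S_d\,u$. The play moves to $(u,\psi)$. We call this a \define{modal move} of direction $d$.
\end{itemize}
A player who has to choose and cannot do so loses. Eloise wins an infinite play if and only if the outermost variable visited infinitely often is bound by $\nu$. The \define{favourite} at $(t,\psi)$ is Eloise if $\psi\in\tau(t)$, and Abelard otherwise. The labelling $\tau$ is \define{correct} if the favourite wins from every position.

We use two classical facts; see \cite{EJ91,BW18}.
\begin{enumerate}[label=(F\arabic*)]
\item In a parity game with finitely many priorities, such as $\mathcal G(\tau)$, every position is won by one player. Each player has one positional strategy that wins from all positions won by that player. We call such a strategy \define{optimal}.
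\item Regard the atoms as classical propositional variables whose truth is given by $\tau$. Then Eloise wins from $(t,\psi)$ if and only if $\psi$ is true at $t$ in the classical $\mu$-calculus, where each variable has the value of the formula binding it.
\end{enumerate}

\begin{lem}\label{lem:cut}
Let $V$ be an $L$-model, $\tau$ a labelling, and $h\colon L\to\{0,1\}$ a monotone map.
\begin{enumerate}
\item Suppose $h$ preserves all suprema, and $h(V(\chi,t))=1$ implies $\chi\in\tau(t)$ for all atoms $\chi$ and all $t$. Then Eloise wins from every $(t,\psi)$ with $h(V(\psi,t))=1$.
\item Suppose $h$ preserves all infima, and $\chi\in\tau(t)$ implies $h(V(\chi,t))=1$ for all atoms $\chi$ and all $t$. Then $h(V(\psi,t))=1$ whenever Eloise wins from $(t,\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the first claim; the second is its order dual. Write $\|\psi\|\colon T\to\{0,1\}$ for the classical value in (F2). We show by induction on $\psi$ that $h\circ V(\psi,\cdot)\le\|\psi\|$, under any assignments for which this inequality holds at the free variables of $\psi$.

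For atoms this is the hypothesis. For $\wedge$ and $[d]$ use that $h$ is monotone, and for $\vee$ and $\dia d$ use that it preserves suprema. For $\mu$, the inequality holds for all approximants by transfinite induction, with preservation of suprema used at zero and at limit stages. For $\psi=\nu X.\theta_X$, the induction hypothesis shows that $h\circ V(\psi,\cdot)$ is a post-fixed point of the classical operator, so it lies below $\|\psi\|$.

Applying this to the binding formulas, from the outside in, gives the inequality for all of $\Sigma$. Now use (F2).
\end{proof}

Call $U\colon\Sigma\times T\to L$ \define{truth-functional} if it satisfies the defining equations for $\bot$, $\imp$ and $\dimp$. Call it a \define{valuation} if it is the restriction to $\Sigma$ of some $L$-model on the frame. We associate labellings with $U$ in both semantics:
\begin{align*}
\tau_w(t)&=\{\psi\mid w\in U(\psi,t)\}&&\text{if $L=D(W)$ and $w\in W$,}\\
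\tau_r(t)&=\{\psi\mid U(\psi,t)>r\}&&\text{if $L=[0,1]$ and $0<r<1$.}
\end{align*}
In the real case, $r$ is \define{good} for $U$ if in $\mathcal G(\tau_r)$ Eloise wins from every $(t,\psi)$ with $U(\psi,t)>r$, and Abelard wins from every $(t,\psi)$ with $U(\psi,t)<r$. If $\tau_r$ is correct then $r$ is good. The converse holds when $r$ is not a value of $U$.

\begin{lem}\label{lem:recognise}
Let $U$ be truth-functional.
\begin{enumerate}
\item If $L=D(W)$, then $U$ is a valuation if and only if every $\tau_w$ is correct.
\item Let $L=[0,1]$. If $U$ is a valuation, then every $r\in(0,1)$ is good. If the good $r$ are dense in $(0,1)$, then $U$ is a valuation.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $U$ is a valuation, and apply Lemma~\ref{lem:cut}. In $D(W)$, the test $w\in A$ preserves both suprema and infima. In $[0,1]$, the test $x>r$ preserves suprema and the test $x\ge r$ preserves infima. This gives the forward implications.

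For the converses, let $V$ be the model that agrees with $U$ on propositional variables. Suppose that $U$ and $V$ agree on all atoms that can be reached from $\psi$ in the game. Then they define the same games from $(t,\psi)$. In the bi-relational case it follows that $U(\psi,t)$ and $V(\psi,t)$ contain the same worlds. In the real case it follows that no $r$ that is good for $U$ lies strictly between them, since such an $r$ is also good for $V$. In both cases $U(\psi,t)=V(\psi,t)$.

It therefore suffices to prove agreement on atoms, which we do by induction on length. The cases $\bot$ and $p$ are immediate. The arguments of an implication or coimplication are sentences, so only shorter atoms can be reached from them. Hence $U$ and $V$ agree on the arguments, and truth-functionality finishes the step.
\end{proof}

\begin{prop}\label{prop:realtobi}
If a real model falsifies $\varphi$, then so does a bi-relational model. If the former is on $\Z$, so is the latter.
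\end{prop}

\begin{proof}
Let $V(\varphi,t_0)<1$. We first arrange that $T$ is countable, which needs no work for $\Z$. For each rational $r\in(0,1)$, fix optimal strategies for both players in $\mathcal G(\tau_r)$. Let $T'$ be the closure of $\{t_0\}$ under the moves that these strategies prescribe. This set is countable. On the subframe $T'$ all the strategies are still available and still win. So every rational is good for the restriction of $V$ to $\Sigma\times T'$, and this restriction is a valuation by Lemma~\ref{lem:recognise}.

Now let $T$ be countable. Obtain $W$ from $(0,1)$ by removing the countably many values $V(\psi,t)$ with $\psi\in\Sigma$. Put $U(\psi,t)=\{w\in W\mid w<V(\psi,t)\}$. Since $W$ is dense, $x\mapsto\{w\in W\mid w<x\}$ is an order embedding preserving $0$ and $1$. Hence $U$ is truth-functional and $U(\varphi,t_0)\ne W$. Each $w\in W$ is good for $V$ and is not one of its values, so $\tau_w$ is correct. By Lemma~\ref{lem:recognise}, $U$ is a valuation.
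\end{proof}

The converse will follow from Sections~\ref{sec:toreal} and~\ref{sec:toquasi}.

\section{Labelled trees and quasimodels}\label{sec:quasi}

We order subsets of $\Sigma$ by reverse inclusion: $\Phi\le\Psi$ means $\Phi\supseteq\Psi$. If $\fm$ is a nonempty chain of such subsets, then $\fm(\psi)=\{\Phi\in\fm\mid\psi\in\Phi\}$ belongs to $D(\fm)$.

\begin{definition}[moments]
A \define{moment} is a nonempty chain $\fm$ of subsets of $\Sigma$ such that, for the relevant formulas of $\Sigma$,
\[
\fm(\bot)=\varnothing,\quad \fm(\psi\imp\chi)=\fm(\psi)\imp\fm(\chi),\quad \fm(\psi\dimp\chi)=\fm(\psi)\dimp\fm(\chi).
\]
Its members are called \define{types}. There are at most $|\Sigma|+1$ of them.
\end{definition}

A pair $(\Phi,\Psi)$ is \define{$d$-sensible} if the following hold whenever the modal formula concerned is in $\Sigma$:
\begin{align*}
[d]\psi\in\Phi&\text{ implies }\psi\in\Psi,&\psi\in\Psi&\text{ implies }\dia d\psi\in\Phi,\\
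[-d]\psi\in\Psi&\text{ implies }\psi\in\Phi,&\psi\in\Phi&\text{ implies }\dia{-d}\psi\in\Psi.
\end{align*}
It is \define{strongly $d$-sensible} if all four are equivalences.

\begin{definition}[labelled trees]
A \define{labelled tree} is a rooted tree of height at most $\omega$ with a moment $\fm_u$ at each node $u$. Each node $v$ with parent $u$ also carries a direction $d_v$, a relation $R_v\subseteq\fm_u\times\fm_v$ and a function $f_v\colon\fm_u\to\fm_v$, such that
\begin{enumerate}
\item $f_v\subseteq R_v$, and every type of $\fm_v$ is in the range of $R_v$;
\item $R_v$ is \define{non-crossing}: if $\Phi\,R_v\,\Psi$, $\Phi'\,R_v\,\Psi'$ and $\Phi<\Phi'$, then $\Psi\le\Psi'$;
\item all pairs in $R_v$ are $d_v$-sensible.
\end{enumerate}
In a \define{linear labelled tree} the nodes are the integers, the root is $0$, and the parent of $k\neq0$ is its neighbour closer to $0$. The direction $d_k$ is the sign of $k$, and all pairs in $R_k$ are strongly $d_k$-sensible.
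\end{definition}

We think of $f_v(\Phi)$ as the preferred successor of $\Phi$. A labelled tree determines a parity game $\mathcal H$, with positions $(u,\Phi,\psi)$ for $\Phi\in\fm_u$ and $\psi\in\Sigma$. Its rules are those of $\mathcal G$, with atoms decided by $\Phi$, except for modal moves. At $\dia d\psi$ or $[d]\psi$, the appropriate player chooses a \emph{child} $v$ of $u$ with $d_v=d$, and the play moves to $(v,f_v(\Phi),\psi)$.

In the linear case we add one rule. If $u$ has no child of direction $d$, then $\dia d\psi$ and $[d]\psi$ are treated at $u$ as atoms, so they are decided by $\Phi$. In both cases the favourite at $(u,\Phi,\psi)$ is Eloise if $\psi\in\Phi$, and Abelard otherwise.

\begin{definition}[quasimodels]
A \define{quasimodel} is a labelled tree in whose game the favourite wins from every position. A \define{linear quasimodel} is a linear labelled tree with the same property for the linear version of the game. Either \define{falsifies} $\varphi$ if some type at the root omits $\varphi$.
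\end{definition}

The next lemma is the only place where we use the second clause of tameness.

\begin{lem}\label{lem:direction}
In any infinite play of $\mathcal G(\tau)$, all but finitely many modal moves have the same direction.
\end{lem}

\begin{proof}
After a play visits a sentence, it visits only proper subformulas of that sentence. So from some point on, all formulas visited have free variables. Two consecutive formulas in this part of the play share a free variable, as one sees by inspecting the rules. Hence the direction of the free variables is constant there. By Definition~\ref{def:tame}, it is the direction of each remaining modal move.
\end{proof}

\section{From quasimodels to real models}\label{sec:toreal}

Fix a quasimodel, possibly linear, that falsifies $\varphi$, and fix optimal strategies for both players in $\mathcal H$.

Unless we are in the linear case, we first modify the tree. At each node, keep only the finitely many children that these strategies prescribe from positions at that node. Then, recursively, replace each remaining child and its subtree by countably infinitely many copies. The new tree is countable. The strategies remain winning if, whenever they prescribe a child, \emph{any} copy of it is chosen. This is because the resulting plays project to plays of the original game that follow the strategies.

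Let $T$ be the set of nodes. For $v$ with parent $u$, put $u\,S\,v$ if $d_v=+$ and $v\,S\,u$ if $d_v=-$. In the linear case this frame is $\Z$. Enumerate the nodes other than the root as $v_1,v_2,\dots$.

By recursion on the depth of $u$, we partition $[0,1)$ into nonempty half-open intervals $I_u(\Phi)$, one for each $\Phi\in\fm_u$, arranged in the order of $\fm_u$. At the root any such partition will do. Let $v=v_k$ have parent $u$. Split each $I_u(\Phi)$ into nonempty half-open intervals $J(\Phi,\Psi)$, one for each $\Psi$ with $\Phi\,R_v\,\Psi$, in increasing order of $\Psi$. Do this so that $J(\Phi,f_v(\Phi))$ takes up a fraction at least $1-2^{-k}$ of $I_u(\Phi)$. Put
\[
I_v(\Psi)=\bigcup_{\Phi\,R_v\,\Psi}J(\Phi,\Psi).
\]
Reading the intervals $J(\Phi,\Psi)$ from left to right, $\Psi$ never decreases, because $R_v$ is non-crossing. Every $\Psi\in\fm_v$ occurs. So the sets $I_v(\Psi)$ form a partition of the required kind.

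Let $U(\psi,u)$ be the total length of the intervals $I_u(\Phi)$ with $\psi\in\Phi$. Total length gives an order embedding of $D(\fm_u)$ into $[0,1]$ that preserves $0$ and $1$. Hence $U$ is truth-functional, and the value of $\varphi$ at the root is less than $1$.

For $0<r<1$, the set $\tau_r(u)$ is the type $\Phi$ with $r\in I_u(\Phi)$. Therefore $\tau_r(u)\,R_v\,\tau_r(v)$ whenever $v$ is a child of $u$. Say that $r$ \define{deviates} at $v$ if $\tau_r(v)\ne f_v(\tau_r(u))$.

\begin{lem}\label{lem:deviate}
If $r$ deviates at only finitely many nodes, then $\tau_r$ is correct.
\end{lem}

\begin{proof}
Identify the position $(u,\psi)$ of $\mathcal G(\tau_r)$ with the position $(u,\tau_r(u),\psi)$ of $\mathcal H$. They have the same favourite. Call a move of $\mathcal G(\tau_r)$ \define{irregular} if it is a modal move to the parent, or to a child at which $r$ deviates. All other moves are moves of $\mathcal H$.

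Let $P$ be the favourite at the initial position. We let $P$ follow the fixed strategy for $\mathcal H$. In the non-linear case, when the strategy prescribes a child, $P$ chooses a copy at which $r$ does not deviate. Such a copy exists because there are infinitely many copies. In the linear case modal moves are forced.

We claim that $P$ remains the favourite throughout. Moves that are not irregular keep the play in $P$'s winning region of $\mathcal H$, which is exactly where $P$ is the favourite. In the linear case, irregular moves preserve the favourite by strong sensibility. In the non-linear case, an irregular move is made by the opponent, say from $u$ to $u'$ in direction $d$. If $P$ is Eloise, it starts at a formula $[d]\psi\in\tau_r(u)$, and sensibility gives $\psi\in\tau_r(u')$. If $P$ is Abelard, it starts at a formula $\dia d\psi\notin\tau_r(u)$, and sensibility gives $\psi\notin\tau_r(u')$. This proves the claim. It follows that $P$ is never without a move and wins every finite play.

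Consider an infinite play. By Lemma~\ref{lem:direction}, its modal moves eventually all have one direction. Each edge of the tree has just one orientation in $S$, so from then on the play never goes back along an edge. It therefore climbs towards the root for finitely many steps and afterwards only descends, entering each node at most once. Since $r$ deviates at finitely many nodes, there are only finitely many irregular moves. So a tail of the play is a play of $\mathcal H$ that starts in $P$'s winning region and follows $P$'s strategy. Hence $P$ wins.
\end{proof}

\begin{prop}\label{prop:quasitoreal}
If a quasimodel falsifies $\varphi$, then so does a real model. If a linear quasimodel falsifies $\varphi$, then so does a real model on $\Z$.
\end{prop}

\begin{proof}
The set of $r$ that deviate at $v_k$ has Lebesgue measure at most $2^{-k}$. By the Borel--Cantelli lemma, almost every $r$ deviates at only finitely many nodes. Such $r$ are dense, and they are good for $U$ by Lemma~\ref{lem:deviate}. So $U$ is a valuation by Lemma~\ref{lem:recognise}.
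\end{proof}

\section{From bi-relational models to quasimodels}\label{sec:toquasi}

Let $V$ be a $D(W)$-model on $(T,S)$ with $V(\varphi,t_0)\ne W$. By Lemma~\ref{lem:recognise}, all its labellings $\tau_w$ are correct. We build a labelled tree whose nodes $u$ have associated points $t_u\in T$.

In general, the root has point $t_0$, and a node $u$ has one child $v$ for each pair $(d,t)$ with $t_u\,S_d\,t$. This child has $d_v=d$ and $t_v=t$. If the frame is $\Z$ and we want a linear quasimodel, we instead shift time so that $t_0=0$, and put $t_k=k$. In both cases, for $v$ a child of $u$, define
\[
\fm_u=\{\tau_w(t_u)\mid w\in W\},\qquad R_v=\{(\tau_w(t_u),\tau_w(t_v))\mid w\in W\}.
\]

The map $w\mapsto\tau_w(t_u)$ is monotone, so $\fm_u$ is a chain. Taking preimages under this map embeds $D(\fm_u)$ into $D(W)$, preserves $0$ and $1$, and sends $\fm_u(\psi)$ to $V(\psi,t_u)$. Hence $\fm_u$ is a moment. If $\tau_w(t_u)<\tau_{w'}(t_u)$, then $w<w'$, and so $\tau_w(t_v)\le\tau_{w'}(t_v)$. Hence $R_v$ is non-crossing. Sensibility follows from the semantics of the modalities, as does strong sensibility on $\Z$.

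To define $f_v$, we give each node $u$ a finite list of worlds, containing exactly one $w$ with $\tau_w(t_u)=\Phi$ for each $\Phi\in\fm_u$. We call this $w$ the \define{representative} of $(u,\Phi)$, and its place in the list the \define{rank} of $(u,\Phi)$. At the root, choose any such list. For a child $v$ of $u$, start from the list of $u$. Delete each world that has the same type at $t_v$ as an earlier world in the list. Then append one world for each type of $\fm_v$ that is still missing. Put
\[
f_v(\Phi)=\tau_w(t_v),\quad\text{where $w$ is the representative of $(u,\Phi)$.}
\]
Clearly $f_v\subseteq R_v$, so we have a labelled tree.

\begin{lem}\label{lem:rank}
The rank of $(v,f_v(\Phi))$ is at most that of $(u,\Phi)$. It is strictly smaller if the two have different representatives.
\end{lem}

\begin{proof}
Let $w$ represent $(u,\Phi)$. The representative of $(v,f_v(\Phi))$ is the first world $w'$ in the list of $u$ with $\tau_{w'}(t_v)=\tau_w(t_v)$. So $w'$ either equals $w$ or precedes it in that list. Deleting and appending worlds cannot move $w'$ to a later place.
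\end{proof}

\begin{prop}\label{prop:bitoquasi}
If a bi-relational model falsifies $\varphi$, then so does a quasimodel. If a bi-relational model on $\Z$ falsifies $\varphi$, then so does a linear quasimodel.
\end{prop}

\begin{proof}
Some type at the root omits $\varphi$, so it remains to check the condition on $\mathcal H$. Let $P$ be the favourite at some position. For each $w$, fix an optimal strategy $\sigma_w$ for $P$ in $\mathcal G(\tau_w)$. At a position $(u,\Phi,\psi)$, where $(u,\Phi)$ has representative $w$, let $P$ move as $\sigma_w$ does at $(t_u,\psi)$. A modal move of $\sigma_w$ corresponds to a child of $u$, except at those positions of the linear game where the play has already ended.

Suppose $P$ is the favourite at $(u,\Phi,\psi)$. The next position has the form $(v,\tau_w(t_v),\psi')$, where $v$ is $u$ or a child of $u$. The step from $(t_u,\psi)$ to $(t_v,\psi')$ is a move of $\mathcal G(\tau_w)$ consistent with $\sigma_w$. Since $\tau_w$ is correct, $P$ is still the favourite. So $P$ is never without a move and wins every finite play.

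In an infinite play, the representative changes only finitely often, by Lemma~\ref{lem:rank}. Let $w$ be its final value. A tail of the play then projects to a play of $\mathcal G(\tau_w)$ that starts in $P$'s winning region and follows $\sigma_w$. Hence $P$ wins.
\end{proof}

\section{PSPACE and EXPTIME completeness}\label{sec:complexity}

The lower bounds come from a double negation translation, as in \cite{ADFM22}. Let $\theta$ be a future-only sentence of the classical $\mu$-calculus in negation normal form. Obtain $\theta^\bullet$ by replacing each unnegated $p$ by $\neg\neg p$. This sentence is tame. Its literals take values in $\{0,1\}$, a set closed under suprema and infima. So $\theta^\bullet$ takes the classical value of $\theta$ in the model where $p$ is true at $t$ exactly when $V(p,t)>0$. Every classical model arises in this way, so $\theta$ is valid if and only if $\theta^\bullet$ is. Classical validity is \textsc{pspace}-hard over linear time \cite{SC85} and \textsc{exptime}-hard over all frames \cite{FL79,BW18}.

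For the upper bounds we use \define{alternating parity automata}. Such an automaton has finitely many states, each with a priority and a transition. A transition is a positive Boolean combination of propositional literals and of expressions $q$, $\Diamond q$ and $\Box q$, where $q$ is a state. Acceptance of a pointed classical Kripke model is defined by the usual parity game, and is invariant under unravelling. We need one more classical fact.
\begin{enumerate}[label=(F\arabic*),start=3]
\item Whether such an automaton accepts some pointed Kripke model is decidable in exponential time \cite{EJ99,Wilke01}. Whether it accepts some $\omega$-word of propositional valuations is decidable in polynomial space; see \cite{Vardi88,Serre06}.
\end{enumerate}
For words, one guesses a positional strategy together with the word. The existence of a play defeating the strategy is recognised by a B\"uchi automaton with polynomially many states, whose complement can be searched on the fly \cite{SVW87}.

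\begin{prop}\label{prop:automata}
The existence of a quasimodel falsifying $\varphi$ is decidable in exponential time. The existence of a linear quasimodel falsifying $\varphi$ is decidable in polynomial space.
\end{prop}

\begin{proof}
Let $n=|\Sigma|$, and number the types of each moment in increasing order by indices $i\le n$. A node $v$ of a labelled tree is described by $O(n^2)$ classical propositional variables. These record $\fm_v$, a copy of the parent's moment, $d_v$, $R_v$ and $f_v$. The conditions on moments and on $R_v$ and $f_v$ quantify over a bounded number of indices and formulas. So they can be written as a Boolean formula of polynomial size. A modal formula of polynomial size says that the copy held by each child is accurate.

To simulate $\mathcal H$, take a state $q_{i,\psi}$ for each $i\le n$ and $\psi\in\Sigma$, with the priority of $\psi$ in the game. At an atom, the state tests whether $\psi$ belongs to the $i$th type. At $\wedge$, $\vee$, variables and binders it follows the rules of the game, keeping $i$ fixed. Using auxiliary states of insignificant priority, the transitions of $q_{i,\dia d\psi}$ and $q_{i,[d]\psi}$ are, respectively,
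\[
\Diamond\Big(d_v=d\ \wedge\ \bigvee_{j}\big(f_v(i)=j\wedge q_{j,\psi}\big)\Big),\qquad
\Box\Big(d_v\ne d\ \vee\ \bigvee_{j}\big(f_v(i)=j\wedge q_{j,\psi}\big)\Big).
\]
Thus $q_{i,\psi}$ accepts exactly when Eloise wins from the corresponding position. Add dual states $\bar q_{i,\psi}$, which accept exactly when Abelard wins.

The automaton first checks that some type at the root omits $\varphi$. It then visits all nodes universally, using a state of even priority, and checks the local conditions. At each node, for each index $i$ in use and each $\psi$, it launches $q_{i,\psi}$ if $\psi$ is in the $i$th type, and $\bar q_{i,\psi}$ otherwise. This automaton can be built in polynomial time. It accepts a tree exactly when the tree describes a quasimodel falsifying $\varphi$. By unravelling and (F3), the first claim follows.

In the linear case, fold $\Z$ into an $\omega$-word whose $k$th letter describes the nodes $k$ and $-k$. Each state also remembers whether the current node is positive, negative or zero. This tells it which description to read, and whether a modal formula leads to a child or is to be treated as an atom. The local conditions now include strong sensibility. The automaton still has polynomial size, so (F3) gives the second claim.
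\end{proof}

\begin{thm}\label{thm:main}
A tame sentence is valid in the real semantics if and only if it is valid in the bi-relational semantics, both over linear time and over all frames. Validity of tame sentences is \textsc{pspace}-complete over linear time and \textsc{exptime}-complete over all frames.
\end{thm}

\begin{proof}
Propositions~\ref{prop:realtobi}, \ref{prop:bitoquasi} and~\ref{prop:quasitoreal} form a cycle of implications. They show that falsifiability in a real model, in a bi-relational model and in a quasimodel are equivalent, and likewise for the linear versions. The upper bounds follow from Proposition~\ref{prop:automata}, since both classes are closed under complement. The lower bounds were shown above.
\end{proof}

\section{Undecidability of the full calculus}\label{sec:undec}

We now drop tameness. Until the proof of Theorem~\ref{thm:undec} we work on $\Z$, with an arbitrary complete linear order $L$. We use no past modalities, so only times $t\ge0$ matter.

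A \define{two-counter machine} $M$ has finitely many states, among them distinct states $q_0$ and $q_h$, and finitely many instructions $(q,z_1,z_2,\delta_1,\delta_2,q')$. Here $z_j\in\{\text{zero},\text{positive}\}$ and $\delta_j\in\{-1,0,1\}$, with $\delta_j\ne-1$ if $z_j$ is `zero'. The instruction applies in state $q$ when each counter $j$ is as $z_j$ says. It adds $\delta_j$ to counter $j$ and enters state $q'$. No instruction applies in $q_h$. The machine \define{halts} if it can reach $q_h$ from $(q_0,0,0)$. Halting is $\Sigma^0_1$-complete \cite{Minsky67}.

We will cut time into finite blocks, one for each configuration, and use positions in a block as counter values. The difficulty is to match the positions of one block with those of the next.

\subsection*{The formula}

A sentence is \define{crisp} if it only takes the values $0$ and $1$. Let $s$ be the negation of a fresh propositional variable; it will mark the first position of each block. For each state $q$, let $q$ also denote the negation of a fresh variable. These sentences are crisp. Take further variables $a_{-1},a_0,a_1,b,p_1,p_2$, and write $a$ for $a_0$. For $\delta\in\{-1,0,1\}$ define
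\begin{align*}
\N\psi&=\nx\,\mu Z.\big((s\wedge\psi)\vee(\neg s\wedge\nx Z)\big),\\
\B\psi&=\mu Z.\big(\psi\vee\nx(\neg s\wedge Z)\big),\\
\C_\delta\psi&=\B\big(a_\delta\wedge(s\vee(b\imp\N\psi))\big).
\end{align*}
If $s$ holds infinitely often, then $\N\psi$ is the value of $\psi$ at the start of the next block, and $\B\psi$ is the maximum of $\psi$ over the rest of the current block, including the present position. Put
\[
\alpha=\mu X.\nu Y.(\C_1X\wedge\C_0Y),\qquad
\beta=\nu X.\mu Y.(\C_{-1}X\vee\C_0Y),\qquad c_j=\C_0p_j .
\]
We compare values using the abbreviations
\begin{gather*}
(\psi\sqsubseteq\chi)=(\psi\imp\chi),\qquad(\psi\sqsubset\chi)=((\chi\imp\psi)\imp\chi),\\
(\psi\approx\chi)=(\psi\imp\chi)\wedge(\chi\imp\psi).
\end{gather*}
For $j=1,2$, tests and updates are expressed by
\begin{gather*}
\mathrm{test}_j(\text{zero})=(c_j\approx a),\qquad \mathrm{test}_j(\text{positive})=(a\sqsubset c_j),\\
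\mathrm{add}_j(0)=(c_j\approx\C_0c_j),\\
\mathrm{add}_j(1)=(c_j\approx\C_{-1}c_j)\wedge(c_j\sqsubset\C_0c_j),\\
\mathrm{add}_j(-1)=(c_j\approx\C_1c_j)\wedge(\C_0c_j\sqsubset c_j).
\end{gather*}
Let $\mathrm{step}$ be the disjunction, over all instructions $(q,z_1,z_2,\delta_1,\delta_2,q')$, of
\[
q\wedge\N q'\wedge\bigwedge_{j=1,2}\big(\mathrm{test}_j(z_j)\wedge\mathrm{add}_j(\delta_j)\big).
\]
Let $\mathrm{restart}$ be $q_h\wedge\N q_0\wedge(\C_0c_1\approx a)\wedge(\C_0c_2\approx a)$. Let $\Gamma$ be the conjunction of
\begin{align*}
\Gamma_1&=s\wedge\G\F(s\wedge q_h)\wedge\G\textstyle\bigwedge_{q\ne q'}\neg(q\wedge q'),\\
\Gamma_2&=\G\big(\nx\neg s\imp((a\sqsubset\nx a)\wedge(a_1\approx\nx a)\wedge(\nx a_{-1}\approx a))\big),\\
\Gamma_3&=\G\big(\nx s\imp(a_1\approx a)\big)\wedge\G\big(s\imp((a_{-1}\approx a)\wedge(\B b\sqsubseteq a))\big),\\
\Gamma_4&=\G\big(s\imp((\B a\sqsubseteq\alpha)\wedge(\beta\sqsubseteq a))\big),\\
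\Gamma_5&=\G\big(s\imp(\mathrm{step}\vee\mathrm{restart})\big).
\end{align*}
Finally, put
\[
\varphi_M=\Gamma\imp\F(a_{-1}\vee a_0\vee a_1\vee b).
\]

Given a model, let $\rho$ be the value at time $0$ of the consequent of $\varphi_M$. Every formula compared in $\Gamma$ has values at most $\rho$ at all times $t\ge0$. Indeed, $\B\psi$ is bounded by $\F\psi$, so $\C_\delta\psi$ is bounded by $\F a_\delta$. Moreover, $\alpha$ and $\beta$ have the same values as $\C_1\alpha\wedge\C_0\alpha$ and $\C_{-1}\beta\vee\C_0\beta$.

Suppose $\rho<1$. For values $x,y\le\rho$, the comparisons $x\sqsubseteq y$, $x\sqsubset y$ and $x\approx y$ equal $1$ if $x\le y$, $x<y$ and $x=y$, respectively. Otherwise they are at most $\rho$. Each $\Gamma_k$ is built from comparisons and crisp sentences by $\wedge$, $\vee$, $\G$ and implications with crisp antecedent. So at time $0$ it has value $1$ if its classical reading is true, in which case we say that it \define{holds}, and value at most $\rho$ otherwise. Consequently,
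\begin{equation}\label{eq:falsify}
V(\varphi_M,0)<1\quad\text{if and only if}\quad\rho<1\text{ and }\Gamma_1,\dots,\Gamma_5\text{ hold}.
\end{equation}

\subsection*{Matching consecutive blocks}

Assume that $\rho<1$ and that $\Gamma_1,\Gamma_2,\Gamma_3$ hold. Let $0=t_0<t_1<\cdots$ be the nonnegative times at which $s$ is true, and let $n_i=t_{i+1}-t_i-1$. For $0\le k\le n_i$, write $a(i,k)$ and $b(i,k)$ for the values of $a$ and $b$ at $t_i+k$. For an integer $k$, let $\cl_i(k)$ be the element of $\{0,\dots,n_i\}$ closest to $k$. Our assumptions say that
\[
b(i,k)\le a(i,0)<a(i,1)<\dots<a(i,n_i),\qquad V(a_\delta,t_i+k)=a(i,\cl_i(k+\delta)).
\]
For $x\in L$, let $\iota_i(x)$ be the largest $k\le n_i$ such that $k=0$ or $b(i,k)\le x$. This is monotone in $x$. So we have monotone maps
\[
g_i\colon\{0,\dots,n_{i+1}\}\to\{0,\dots,n_i\},\qquad g_i(k)=\iota_i(a(i+1,k)).
\]
We also apply $\C_\delta$ to arbitrary functions $Y\colon\Z\to L$, regarded as values of a variable. Such a function \define{codes} the sequence $(y_i)_{i\ge0}$ if $Y(t_i)=a(i,y_i)$ for all $i$.

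\begin{lem}\label{lem:carry}
For every $Y$, the function $\C_\delta Y$ codes the sequence with $i$th term $\cl_i(\iota_i(Y(t_{i+1}))+\delta)$. In particular, if $Y$ codes $(y_i)$, this term is $\cl_i(g_i(y_{i+1})+\delta)$.
\end{lem}

\begin{proof}
Throughout block $i$, the value of $\N Y$ is $x=Y(t_{i+1})$. Consider the value of $a_\delta\wedge(s\vee(b\imp\N Y))$ at $t_i+k$. If $k=0$ or $b(i,k)\le x$, it is $a(i,\cl_i(k+\delta))$. Otherwise it is at most $x$, and $x<b(i,k)\le a(i,0)$. So the maximum over the block is attained at $k=\iota_i(x)$.
\end{proof}

\begin{lem}\label{lem:rigid}
If $\Gamma_4$ holds, then for all large $i$ we have $n_{i+1}=n_i$ and $g_i$ is the identity. Conversely, if this is so for all $i$, then $\Gamma_4$ holds.
\end{lem}

\begin{proof}
Suppose $\Gamma_4$ holds. It suffices to show that $g_i$ is injective for all large $i$. For then $n_i$ is eventually non-increasing, hence eventually constant, and a monotone injection of a finite chain into itself is the identity.

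Suppose instead that infinitely many $g_i$ fail to be injective. For $i<j$, put $g_{ij}=g_i\circ\dots\circ g_{j-1}$. Arrange the pairs $(i,k)$ in a forest, with $(i,g_i(k))$ the parent of $(i+1,k)$. Call $(i,k)$ \emph{splitting} if $g_{ij}^{-1}(k)$ has at least two elements for some $j>i$. There are infinitely many splitting pairs, their parents are splitting, and each level is finite. K\"onig's lemma gives a sequence $(x_i)$ such that $x_i=g_i(x_{i+1})$ and every $(i,x_i)$ is splitting.

By monotonicity, $g_{ij}^{-1}(x_i)$ is an interval containing $x_j$. If it has a second element, it contains $x_j+1$ or $x_j-1$. So there is a fixed $\varepsilon\in\{1,-1\}$ such that, for infinitely many $i$,
\begin{equation}\label{eq:split}
\text{there is $j>i$ with }0\le x_j+\varepsilon\le n_j\text{ and }g_{ij}(x_j+\varepsilon)=x_i .
\end{equation}
If \eqref{eq:split} holds for $i$, it holds for all smaller indices. So it holds for all $i$.

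\emph{Case $\varepsilon=1$.} Let $X$ code $(x_i)$ and have value $1$ at all other times. Let $Y$ be the greatest solution of $Y=\C_1X\wedge\C_0Y$. By Lemma~\ref{lem:carry}, $Y$ codes a sequence $(y_i)$ with
\[
y_i=\min\{\cl_i(x_i+1),\,g_i(y_{i+1})\}.
\]
Given $i$, take $j$ as in \eqref{eq:split}. Then $y_i\le g_{ij}(y_j)\le g_{ij}(x_j+1)=x_i$. Hence $Y\le X$. This says that $X$ is a pre-fixed point of the operator whose least fixed point is $\alpha$. So for any such $j$ we get $V(\alpha,t_j)\le a(j,x_j)<a(j,n_j)$, which contradicts $\B a\sqsubseteq\alpha$.

\emph{Case $\varepsilon=-1$.} Let $X$ code $(x_i)$ and have value $0$ at all other times. The least solution of $Y=\C_{-1}X\vee\C_0Y$ codes a sequence with
\[
y_i=\max\{\cl_i(x_i-1),\,g_i(y_{i+1})\}.
\]
Now $y_i\ge g_{ij}(y_j)\ge g_{ij}(x_j-1)=x_i$, so $X\le Y$. Thus $X$ is a post-fixed point of the operator whose greatest fixed point is $\beta$. We get $V(\beta,t_j)\ge a(j,x_j)>a(j,0)$, which contradicts $\beta\sqsubseteq a$.

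For the converse, suppose that all $n_i$ equal $n$ and all $g_i$ are the identity. The value of $\alpha$ is the greatest solution of $Y=\C_1\alpha\wedge\C_0Y$, so it codes a sequence. Let $m$ be the minimum of that sequence, and suppose $m<n$. Let $Y$ code the constant sequence $m+1$ and be $0$ at all other times. Lemma~\ref{lem:carry} gives $Y\le\C_1\alpha\wedge\C_0Y$. So $Y$ lies below $\alpha$, contrary to the choice of $m$. Hence $\alpha$ codes the constant sequence $n$.

Dually, $\beta$ codes a sequence, with maximum $m$ say. If $m>0$, let $Y$ code the constant sequence $m-1$ and be $1$ at all other times. Then $\C_{-1}\beta\vee\C_0Y\le Y$, so $\beta$ lies below $Y$, a contradiction. Hence $\beta$ codes the constant sequence $0$, and $\Gamma_4$ holds.
\end{proof}

\subsection*{The reduction}

\begin{prop}\label{prop:halt}
If some $L$-model on $\Z$ falsifies $\varphi_M$, then $M$ halts. The converse holds whenever $L$ contains an infinite strictly descending sequence.
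\end{prop}

\begin{proof}
Suppose first only that $\rho<1$ and $\Gamma_1,\Gamma_2,\Gamma_3$ hold. By Lemma~\ref{lem:carry}, $c_j$ codes a sequence $(k^j_i)_i$. We regard $k^j_i$ as the value of counter $j$ in block $i$. The formulas $\mathrm{test}_j$ at $t_i$ then test this value correctly. Suppose also that $n_{i+1}=n_i$ and $g_i$ is the identity. Then $\C_\delta c_j$ has value $a(i,\cl_i(k^j_{i+1}+\delta))$ at $t_i$. Hence $\mathrm{add}_j(\delta)$ is true at $t_i$ exactly when $k^j_{i+1}=k^j_i+\delta$. Also, $\C_0c_j\approx a$ is true at $t_i$ exactly when $k^j_{i+1}=0$.

Now let $\varphi_M$ be falsified, without loss of generality at time $0$. By \eqref{eq:falsify} and Lemma~\ref{lem:rigid}, the preceding description applies to all large $i$. By $\Gamma_1$, we can choose such an $i$ with $q_h$ true at $t_i$. No instruction applies in $q_h$, so $\Gamma_5$ makes $\mathrm{restart}$ true at $t_i$. Thus block $i+1$ carries the configuration $(q_0,0,0)$. Up to the next block with state $q_h$, which exists by $\Gamma_1$, consecutive blocks are related by instructions. So $M$ halts.

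Conversely, suppose $M$ has a halting run in which the counters never exceed $n$. Choose $1>e_1>e_2>\cdots$ in $L$. Use blocks with $n_i=n$, and put
\[
a(i,k)=e_{(i+1)(n+1)-k},\qquad b(i,k)=a(i+1,k).
\]
Define $a_1$ and $a_{-1}$ as $\Gamma_2$ and $\Gamma_3$ require. Then $\rho=e_1<1$, and every $g_i$ is the identity. Assign configurations to the blocks by repeating the halting run forever, and interpret the state sentences accordingly. If counter $j$ has value $k$ in block $i$, set $V(p_j,t_{i+1})=b(i,k)$, so that $k^j_i=k$. Then $\Gamma_1,\Gamma_2,\Gamma_3$ hold by construction, $\Gamma_4$ holds by Lemma~\ref{lem:rigid}, and $\Gamma_5$ holds by the first paragraph. By \eqref{eq:falsify}, the model falsifies $\varphi_M$.
\end{proof}

\begin{thm}\label{thm:undec}
Validity in the G\"odel $\mu$-calculus is $\Pi^0_1$-hard, in both the real and the bi-relational semantics, and both over linear time and over all frames. In particular, it is neither decidable nor recursively enumerable. This holds already for sentences without coimplication or past modalities in which every implication containing a free variable has the propositional variable $b$ as its antecedent.
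\end{thm}

\begin{proof}
The sentence $\varphi_M$ has the stated form and is computable from $M$. Both $[0,1]$ and $D((0,1))$ contain infinite descending sequences. So by Proposition~\ref{prop:halt}, in either semantics, $\varphi_M$ is valid over linear time if and only if $M$ does not halt.

To pass to all frames, define translations $\psi^\uparrow$ and $\psi^\downarrow$ of the subformulas of $\varphi_M$ by
\begin{align*}
(\nx\psi)^\uparrow&=\dia+\psi^\uparrow,&(\psi\imp\chi)^\uparrow&=\psi^\downarrow\imp\chi^\uparrow,\\
(\nx\psi)^\downarrow&=[+]\psi^\downarrow,&(\psi\imp\chi)^\downarrow&=\psi^\uparrow\imp\chi^\downarrow.
\end{align*}
Both fix $\bot$ and all variables, and commute with the remaining operators. Let $\lambda=\nu Z.(\dia+\top\wedge[+]Z)$, a crisp sentence. We claim that $\lambda\imp\varphi_M^\uparrow$, which again has the stated form, is valid over all frames if and only if $\varphi_M$ is valid over linear time. On $\Z$ the two sentences have the same values, which gives one direction.

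For the other, let $V$ falsify $\lambda\imp\varphi_M^\uparrow$ at $u_0$. Then $V(\lambda,u_0)=1$, so there is an infinite path $u_0\,S\,u_1\,S\cdots$. Take a model $V'$ on $\Z$ with $V'(p,k)=V(p,u_k)$ for $k\ge0$. Consider the two statements
\[
V'(\psi,k)\le V(\psi^\uparrow,u_k)\text{ for all }k\ge0,\qquad V(\psi^\downarrow,u_k)\le V'(\psi,k)\text{ for all }k\ge0 .
\]
By simultaneous induction, each holds for $\psi$ under any assignments for which it holds for the free variables of $\psi$. For $\nx$, use $u_k\,S\,u_{k+1}$. For $\imp$, use the opposite statement for the antecedent, which is a sentence. For fixed points, use transfinite induction on approximants, noting that the inequalities pass to suprema and infima. Hence $V'(\varphi_M,0)\le V(\varphi_M^\uparrow,u_0)<1$, as required.
\end{proof}

\section{Concluding remarks}

G\"odel temporal logic can be enriched with fixed points of any alternation depth while keeping the agreement of its two semantics and the complexity of the classical calculus, provided that the fixed points are tame. The first clause of tameness cannot be dropped. Recursion through $b\imp\psi$ already rules out a decision procedure, and also any sound and complete calculus with finite, effectively checkable proofs, such as a cyclic one.

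Several cases are not settled here. G\"odel $\mathsf{PDL}$ with fuzzy tests recurses through implications, but its fixed points are much simpler than $\alpha$ and $\beta$, so neither theorem applies to it. We do not know whether the second clause of tameness is needed for the complexity bounds. Our accessibility relations are two-valued, and we make no claim about fuzzy accessibility or about the confluent bi-relational models of \cite{Pacheco26}. Finally, Theorem~\ref{thm:undec} is only a lower bound, and the exact degree of unsolvability of the full calculus remains to be determined.

\end{document}
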